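\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wv}{\langle w,v\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Configuration spaces of surfaces by collapsing the boundary]{The mapping class group action on the cohomology of configuration spaces of surfaces, by collapsing the boundary}
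\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stavrou's description of the rational cohomology of the unordered configuration spaces of a surface with one boundary component as representations of the mapping class group. On chains of compactified configurations, collapsing the boundary amounts to killing two cycles, and every diffeomorphism fixes both. The proof needs no scanning map, spectral sequence or bar construction, and no explicit cells in the configuration spaces of the surface. Separately, we deduce Stavrou's theorem for general manifolds from Anderson's spectral sequence.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented smooth manifold of dimension $d$, possibly with boundary. We write
\[
F_n(M)\subset \mathring{M}^n \qquad\text{and}\qquad C_n(M)=F_n(M)/\fS_n
\]
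for the spaces of \emph{ordered} and \emph{unordered configurations} of $n$ distinct interior points. Coefficients are always in $\Q$.

Let $\Diff_\partial(M)$ be the group of orientation preserving diffeomorphisms that are the identity near $\partial M$, and let $\MCG(M)=\pi_0\Diff_\partial(M)$ be the \emph{mapping class group}. A mapping class $\phi$ acts on $H^*(C_n(M))$ by $(\phi^{-1})^*$.

\begin{question}\label{qu:question}
Which representations of $\MCG(M)$ are the groups $H^i(C_n(M))$?
\end{question}

Stavrou \cite{Sta} translated this question into one about mapping spaces, and then answered it for surfaces with one boundary component. Our purpose is to give an elementary proof of that answer, Theorem \ref{thm:introsurfaces} below.

\subsection{General manifolds}
The translation concerns the space $\map_\partial(M,S^{d+2m}_\Q)$ of maps to a rational sphere that send $\partial M$ to the basepoint. Each $q\in\Q^*$ acts on its cohomology through the based self-map of the sphere of degree $q$. This is the \emph{sphere action}. Its \emph{$k$-weightspace}, marked by a superscript $(k)$, is the subspace where each $q$ acts as $q^k$.

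\begin{theorem}[{\cite[Theorem 1.2]{Sta}}]\label{thm:general}
Let $m\ge1$. The cohomology of $\map_\partial(M,S^{d+2m}_\Q)$ is the direct sum of its weightspaces, and for $j,k\ge0$ we have, $\MCG(M)$-equivariantly,
\[
H^j(C_k(M))\cong H^{j+2mk}\big(\map_\partial(M,S^{d+2m}_\Q)\big)^{(k)}.
\]
\end{theorem}

For $k\ge1$ one may equally use reduced cohomology on the right, as in \cite{Sta}. We prove this theorem in Section \ref{sec:general}. Our treatment of surfaces does not use it, and the reader interested in surfaces can skip that section.

\subsection{Surfaces}
Let $\Sigma=\Sigma_{g,1}$ be the compact oriented surface of genus $g\ge0$ with one boundary component, and put $\Gamma_{g,1}=\MCG(\Sigma)$.

The vector spaces $H^i(C_n(\Sigma))$ were found by B\"odigheimer and Cohen \cite{BC}. To find the action, \cite{Sta} uses equivariant scanning and stable splitting, compares two Serre spectral sequences, and solves an extension problem with the help of symplectic representation theory. The simplest later route that we know, and the closest to ours, is that of Bianchi and Stavrou \cite{BS}, which works over any ring. They decompose the compactification of $C_n(\Sigma)$ into cells, compute the cellular differential, make mapping classes act by cellular approximation, and identify the result with a bar complex. Over $\Q$, a Koszul resolution then computes its homology. Looijenga and Stavrou \cite{LS} use cells and a bar complex for ordered configurations. Randal-Williams \cite{RW} presents compactified configurations in any manifold as a commutative monoid, and derives a rational model and constraints on the action.

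\subsubsection{The Johnson action}
Base $\Sigma$ at a boundary point. Choose free generators $\alpha_1,\dots,\alpha_{2g}$ of $\pi=\pi_1(\Sigma)$ for which the boundary loop is
\[
\zeta=[\alpha_1,\alpha_2]\cdots[\alpha_{2g-1},\alpha_{2g}],\qquad\text{where }[\gamma,\delta]=\gamma\delta\gamma^{-1}\delta^{-1}.
\]
Consider the exterior algebra $\Lambda=\Lambda[x_1,\dots,x_{2g}]$, and put
\[
\omega=x_1x_2+\dots+x_{2g-1}x_{2g},\qquad U=\Q[y_1,\dots,y_{2g}]\otimes\Lambda .
\]
To a word $\gamma=\alpha_{i_1}^{\varepsilon_1}\cdots\alpha_{i_k}^{\varepsilon_k}$, with $\varepsilon_s=\pm1$, we attach three elements of $U$:
\[
[\gamma]_x=\sum_s\varepsilon_sx_{i_s},\qquad
[\gamma]_y=\sum_s\varepsilon_sy_{i_s},\qquad
c(\gamma)=\sum_{s<t}\varepsilon_s\varepsilon_t\,x_{i_s}x_{i_t}.
\]
The last is the \emph{content} of \cite{Sta}. A mapping class $\phi$ acts on the algebra $U$ by
\begin{equation}\label{eq:action}
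\phi\cdot x_i=[\phi(\alpha_i)]_x,\qquad
\phi\cdot y_i=[\phi(\alpha_i)]_y+c(\phi(\alpha_i)).
\end{equation}
These are the \emph{symplectic action} on the $x_i$ and the \emph{Johnson action} on the $y_i$. The term $c(\phi(\alpha_i))$ is denoted $\xi(\phi)(y_i)$ in \cite{Sta}. Our proof will show that \eqref{eq:action} is a well-defined action and fixes $\omega$.

\subsubsection{The answer}
If $\Gamma_{g,1}$ acts compatibly on a $\Lambda$-algebra $B$, we let it act on
\begin{equation}\label{eq:convention}
\Q[y_1,\dots,y_{2g}]\otimes B=U\otimes_\Lambda B
\end{equation}
diagonally on the right hand side, and again speak of the Johnson action on the $y_i$.

\begin{theorem}[Stavrou \cite{Sta}]\label{thm:introsurfaces}
For all $g,i,n\ge0$, there is a $\Gamma_{g,1}$-equivariant isomorphism between $H^i(C_n(\Sigma_{g,1}))$ and the part of degree $i$ and weight $n$ of
\[
\Q[y_1,\dots,y_{2g},w]\otimes H\big(\Lambda[x_1,\dots,x_{2g},v],\dd\big).
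\]
Here
\begin{itemize}
\item the degrees and weights are $|x_j|=(1,(1))$, $|y_j|=(2,(2))$, $|w|=(0,(1))$ and $|v|=(1,(2))$;
\item $\dd$ is the derivation with $\dd v=2\omega$ and $\dd x_j=0$;
\item $\Gamma_{g,1}$ fixes $w$ and $v$, acts symplectically on the $x_j$, and acts by the Johnson action on the $y_j$.
\end{itemize}
\end{theorem}

\subsubsection{The method}
Configurations in a based space $X$, with collisions sent to infinity, have a homology algebra $A(X)$. By Poincar\'e duality, we need $A(\Sigma/\partial\Sigma)$. It is easy to see that $A(\partial\Sigma)$ is free on two classes $x,y$, that $A(\Sigma)=U$, and that the inclusion sends $x$ to $0$ and $y$ to $2\omega$. The key step, Proposition \ref{prop:collapse}, says that on chains, collapsing $\partial\Sigma$ amounts to adjoining variables with $\dd w=x$ and $\dd v=y$. We use singular simplices, on which diffeomorphisms act directly, and the two cycles lie in the boundary, which diffeomorphisms fix. So every map in the proof is equivariant by construction, and there is no extension problem.

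The algebra $A(X)$ appears in \cite{BS,RW}. The computation of $A(\Sigma)$, which we reprove in Section \ref{sec:wedges}, is from \cite[Section 3]{BS} and follows Moriyama \cite{Mor}. Our contribution is the argument of Section \ref{sec:boundary}, which replaces the cellular analysis of the surface and the bar complex. It draws on three familiar ideas: killing cycles by adjoining variables \cite{Tate}, proving formality by truncation, and the gluing property of higher Hochschild chains. The last is applied to surfaces in \cite{GTZ}, and these chains are related to configuration spaces in \cite{GH}. No result of these papers is assumed.

\section{Weights and compactified configurations}\label{sec:setup}

A \emph{weighted complex} is a direct sum $E=\bigoplus_{n\ge0}E^{(n)}$ of chain complexes. Weights add under tensor products and produce no signs. By a \emph{dga} we mean a weighted, graded commutative, differential graded algebra. Spaces are compactly generated.

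\begin{definition}
Let $X$ be a based set or space and $n\ge1$. Let $\widetilde D_nX$ be obtained from $X^n$ by collapsing to a point $\infty$ all tuples that contain the basepoint or have a repeated entry. Put $D_nX=\widetilde D_nX/\fS_n$, and $D_0X=\widetilde D_0X=\{\varnothing,\infty\}$.
\end{definition}

Thus $D_nX$ consists of $\infty$ and the $n$-element subsets of $X\setminus\{*\}$. Both constructions are functorial for all based maps, injective or not, and they take based homotopies to based homotopies. There is a natural associative, commutative and unital \emph{superposition product}
\[
D_aX\wedge D_bX\longrightarrow D_{a+b}X,
\]
sending two subsets to their union if they are disjoint and to $\infty$ otherwise. It makes
\[
A(X)=\bigoplus_{n\ge0}\widetilde H_*(D_nX)
\]
a graded commutative algebra, weighted by $n$, and a homotopy functor of $X$.

\subsection{Chains}
For a based simplicial set $K$, define $\widetilde D_nK$ and $D_nK$ levelwise. They are built from finite products and colimits, which commute with realisation. Hence $|\widetilde D_nK|=\widetilde D_n|K|$ and $|D_nK|=D_n|K|$, compatibly with superposition.

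Write $\widetilde N_*$ for reduced normalised chains. By the Eilenberg--Zilber theorem \cite[\S29]{May}, the shuffle map
\[
\widetilde N_*(Z)\otimes\widetilde N_*(Z')\longrightarrow\widetilde N_*(Z\wedge Z')
\]
is a natural quasi-isomorphism for based simplicial sets $Z,Z'$. It is associative, unital and graded commutative, and induces the cross product. So superposition makes
\[
\Ch(K)=\bigoplus_{n\ge0}\widetilde N_*(D_nK)
\]
a dga, functorial in $K$, with homology $A(|K|)$. For a based CW pair $(X,X')$, the natural maps $|\Sing X|\to X$ and $|\Sing X/\Sing X'|\to X/X'$ are based homotopy equivalences, where $\Sing$ is the singular simplicial set. We get natural identifications
\begin{equation}\label{eq:singular}
H_*\Ch(\Sing X)=A(X),\qquad H_*\Ch(\Sing X/\Sing X')=A(X/X').
\end{equation}

\subsection{Duality}
Let $M^+$ be the one-point compactification of $\mathring M$. It is homeomorphic to $M$ with a cone on $\partial M$, so it is a finite $d$-dimensional polyhedron. The spaces $\widetilde D_nM^+$ and $D_nM^+$ are then finite CW complexes, and they are the one-point compactifications of $F_n(M)$ and $C_n(M)$.

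The orientation of $F_n(M)$ is preserved by $\Diff_\partial(M)$, and $\fS_n$ acts on it by the character $\sgn^d$. Poincar\'e duality for $F_n(M)$, followed by taking $\fS_n$-coinvariants, gives a $\MCG(M)$-equivariant isomorphism
\begin{equation}\label{eq:duality}
H^i(C_n(M))\cong\widetilde H_{dn-i}(\widetilde D_nM^+)\otimes_{\fS_n}\sgn^d .
\end{equation}
For the surface $\Sigma$ it reads
\begin{equation}\label{eq:surfaceduality}
H^i(C_n(\Sigma))\cong A(\Sigma/\partial\Sigma)^{(n)}_{2n-i}.
\end{equation}

\section{Configuration spaces and mapping spaces}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. We use the following generalisation of the Eilenberg--Moore spectral sequence. The observation that configuration spaces appear on its second page is due to Bendersky and Gitler \cite{BG}; see also \cite{GH}.

\begin{theorem}[Anderson \cite{And}; see {\cite[4.2]{Bou}}]\label{thm:anderson}
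Let $K$ be a finite based simplicial set of dimension at most $d$, and let $Y$ be a $d$-connected based space. There is a strongly convergent spectral sequence, natural in $K$ and $Y$,
\[
E^2_{-p,t}=H^p\big(H_t(\map_*(K_\bullet,Y))\big)\Longrightarrow H_{t-p}(\map_*(|K|,Y)),
\]
where $H^p$ is the cohomology of a cosimplicial vector space.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\ell=d+2m$ and $Y=S^\ell_\Q$, and let $K$ be as in Theorem \ref{thm:anderson}. The space $\map_*(K_p,Y)$ is a finite product of copies of $Y$. Its cohomology is the graded commutative algebra with a generator $u_\sigma$ of degree $\ell$ for each $\sigma\in K_p$, and relations $u_*=0$ and $u_\sigma^2=0$. Simplicial operators act on the subscripts. So this simplicial algebra vanishes in degrees not divisible by $\ell$, and in degree $k\ell$ it is the reduced linear span of $\widetilde D_kK$, tensored over $\fS_k$ with $\sgn^d$. The only non-zero rows of the dual spectral sequence are therefore
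\[
E_2^{-p,k\ell}=\widetilde H_p(\widetilde D_k|K|)\otimes_{\fS_k}\sgn^d .
\]
These groups are finite-dimensional and vanish for $p>dk$. Hence row $k\ell$ lies in total degrees at least $2mk$, and each total degree has finitely many non-zero entries.

An element $q\in\Q^*$ multiplies each $u_\sigma$ by $q$, so it acts on row $k\ell$ as $q^k$. The differentials change the row and commute with this action, so they vanish. Thus each cohomology group of $\map_*(|K|,Y)$ has a finite filtration on whose quotients $2\in\Q^*$ acts by distinct scalars $2^k$. The group is then the sum of the eigenspaces of $2$, and each eigenspace projects isomorphically to the corresponding quotient. As $\Q^*$ is abelian, it preserves the eigenspaces, so these are the weightspaces. We obtain an isomorphism
\begin{equation}\label{eq:natural}
H^{k\ell-p}(\map_*(|K|,Y))^{(k)}\cong\widetilde H_p(\widetilde D_k|K|)\otimes_{\fS_k}\sgn^d,
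\end{equation}
natural in $K$.

Now let $K$ be a triangulation of $M^+$ with ordered vertices, one of which is the basepoint. Then $\map_*(|K|,Y)=\map_\partial(M,Y)$. Given $\phi\in\Diff_\partial(M)$, choose simplicial approximations $f,h\colon K'\to K$ to $\phi$ and to the identity, on a common subdivision $K'$. We may take both to be maps of simplicial sets: subdivide barycentrically once more, and send the barycentre of $\sigma$ to the last vertex of $f(\sigma)$, respectively $h(\sigma)$. Both sides of \eqref{eq:natural} are based homotopy functors of $|K|$, so $\phi$ acts on each as $f_*h_*^{-1}$. Hence \eqref{eq:natural} is equivariant. Put $p=dk-j$ and apply \eqref{eq:duality}.
\end{proof}

\section{Configurations in wedges of circles}\label{sec:wedges}

We begin the proof of Theorem \ref{thm:introsurfaces} by computing $A(\Sigma)$, before the boundary is collapsed. In this section and the next, degrees are homological.

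\begin{theorem}\label{thm:wedges}
There is an isomorphism of algebras $A(\Sigma)\cong U$, where $x_i$ has degree and weight $1$ and $y_i$ has degree and weight $2$. Under it, $\Gamma_{g,1}$ acts by \eqref{eq:action}.
\end{theorem}

\subsection{The circle}
For $S^1=[0,1]/\{0,1\}$, the space $D_nS^1$ is the simplex $\{0\le t_1\le\dots\le t_n\le1\}\subset\R^n$ modulo its boundary. Its reduced homology is spanned by the fundamental class $z_n$, of degree $n$. Put $x=z_1$ and $y=z_2$.

\begin{lemma}\label{lem:circle}
$A(S^1)$ is the free graded commutative algebra $P=\Lambda[x]\otimes\Q[y]$.
\end{lemma}

\begin{proof}
Under superposition, a configuration of $a+b$ points has one preimage for each $(a,b)$-shuffle, and the local degree there is the sign of the shuffle. So
\begin{align*}
xz_{2k}&=\sum_{i=1}^{2k+1}(-1)^{i-1}z_{2k+1}=z_{2k+1},\\
yz_{2k}&=\sum_{j=2}^{2k+2}\ \sum_{i=1}^{j-1}(-1)^{i+j-1}z_{2k+2}=(k+1)z_{2k+2},
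\end{align*}
since the inner sum of signs is $1$ for even $j$ and $0$ for odd $j$. Hence the monomials $y^k=k!\,z_{2k}$ and $xy^k=k!\,z_{2k+1}$ form a basis.
\end{proof}

\subsection{Loops and their content}
A based loop $\gamma\colon S^1\to X$ gives classes $x(\gamma)=\gamma_*x$ and $y(\gamma)=\gamma_*y$ in $A(X)$, which depend only on its class in $\pi_1(X)$.

\begin{lemma}\label{lem:loops}
For $\gamma,\delta\in\pi_1(X)$,
\[
x(\gamma\delta)=x(\gamma)+x(\delta),\qquad y(\gamma\delta)=y(\gamma)+x(\gamma)x(\delta)+y(\delta).
\]
\end{lemma}

\begin{proof}
As $D_1X=X$, the function $x$ is the Hurewicz homomorphism. For the second formula, naturality lets us assume that $\gamma,\delta$ are the two circles of $X=S^1\vee S^1$. Then $D_2X$ is a wedge of three $2$-spheres, with fundamental classes $y(\gamma)$, $x(\gamma)x(\delta)$ and $y(\delta)$. The loop $\gamma\delta$ maps the regions
\[
t_1<t_2<\tfrac12,\qquad t_1<\tfrac12<t_2,\qquad \tfrac12<t_1<t_2
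\]
of the open triangle onto their respective open $2$-cells by orientation preserving homeomorphisms, and maps the rest of $D_2S^1$ to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedges}]
Superposition gives $D_n(X\vee X')=\bigvee_{a+b=n}D_aX\wedge D_bX'$. By the K\"unneth theorem, multiplication $A(X)\otimes A(X')\to A(X\vee X')$ is thus an isomorphism for finite polyhedra $X,X'$. The loops $\alpha_i$ define a based homotopy equivalence $\bigvee_{2g}S^1\to\Sigma$. So Lemma \ref{lem:circle} gives $A(\Sigma)=U$, with $x_i=x(\alpha_i)$ and $y_i=y(\alpha_i)$.

Both $x$ and $y$ vanish on the constant loop, and $x_i^2=0$. Lemma \ref{lem:loops} therefore gives $x(\alpha_i^{-1})=-x_i$ and $y(\alpha_i^{-1})=-y_i$, and then, by induction on word length,
\begin{equation}\label{eq:words}
x(\gamma)=[\gamma]_x,\qquad y(\gamma)=[\gamma]_y+c(\gamma)\qquad(\gamma\in\pi).
\end{equation}
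By functoriality, $\phi$ sends $x_i$ to $x(\phi(\alpha_i))$ and $y_i$ to $y(\phi(\alpha_i))$. This is \eqref{eq:action}.
\end{proof}

The word $[\alpha_{2i-1},\alpha_{2i}]$ has exponent sums zero and content $2x_{2i-1}x_{2i}$. So for the boundary loop we find
\begin{equation}\label{eq:boundary}
x(\zeta)=0,\qquad y(\zeta)=2\omega .
\end{equation}
In particular $\omega$ is invariant, because $\zeta$ is.

\section{Collapsing the boundary}\label{sec:boundary}

We now pass from $\Sigma$ to $\Sigma/\partial\Sigma$. Let $w$ have degree $2$ and weight $1$, and let $v$ have degree $3$ and weight $2$. Define the dga
\[
R=U\otimes\Q[w]\otimes\Lambda[v],\qquad \dd U=0,\quad \dd w=0,\quad \dd v=2\omega,
\]
where $\Gamma_{g,1}$ acts on $U$ by \eqref{eq:action} and fixes $w$ and $v$.

\begin{theorem}\label{thm:model}
There is a $\Gamma_{g,1}$-equivariant isomorphism of weighted graded algebras $A(\Sigma/\partial\Sigma)\cong H_*(R)$.
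\end{theorem}

\subsection{Killing two cycles}
We regard $P=\Lambda[x]\otimes\Q[y]$ as a dga with zero differential.

\begin{definition}
Let $P\wv$ be the dga $P\otimes\Q[w]\otimes\Lambda[v]$ with $\dd w=x$ and $\dd v=y$. For a weighted differential graded $P$-module $E$, put
\[
E\wv=E\otimes_PP\wv .
\]
Its underlying vector space is $E\otimes\Q[w]\otimes\Lambda[v]$.
\end{definition}

\begin{lemma}\label{lem:killing}
The homology of $P\wv$ is $\Q$, in weight $0$. The functor $E\mapsto E\wv$ is exact and preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
The complex $P\wv$ is the tensor product of $\Lambda[x]\otimes\Q[w]$, where $\dd(w^k)=kxw^{k-1}$, and $\Q[y]\otimes\Lambda[v]$, where $\dd(y^kv)=y^{k+1}$. The homology of each factor is spanned by $1$.

Exactness is clear on underlying vector spaces. Filter $E\wv$ by the subcomplexes $\bigoplus_{a+b\le r}E\,w^av^b$. This filtration is natural and finite in each weight, and its quotients are sums of shifted copies of $E$. The five lemma gives the last claim.
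\end{proof}

\subsection{Chains on a quotient}

\begin{proposition}\label{prop:collapse}
Let $L\subset K$ be based simplicial sets, and let $P\to\Ch(L)$ be a quasi-isomorphism of dgas. Then the map of dgas
\[
\kappa\colon\Ch(K)\wv\longrightarrow\Ch(K/L),
\]
induced by $K\to K/L$ and sending $w$ and $v$ to $0$, is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Elements of $\Ch(L)$ of positive weight map to zero in $\Ch(K/L)$. This applies to $\dd w$ and $\dd v$, so $\kappa$ is a map of dgas.

Let $D_n^{\le p}\subset D_nK$ consist of $\infty$ and the sets having at most $p$ elements outside $L$. It is a simplicial subset, because $L$ is. For $0\le p\le n$, separating the elements outside $L$ from those inside gives a levelwise bijection
\begin{equation}\label{eq:separate}
D_n^{\le p}/D_n^{\le p-1}\cong D_p(K/L)\wedge D_{n-p}L .
\end{equation}
This bijection is simplicial. Indeed, on either side a simplicial operator acts elementwise, and it produces $\infty$ exactly when it identifies two elements, sends an element to the basepoint, or sends an element from outside $L$ into $L$. The bijection also commutes with superposing subsets of $L$.

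The complexes $G_p=\bigoplus_n\widetilde N_*(D_n^{\le p})$ filter $\Ch(K)$ by $\Ch(L)$-submodules, with $G_{-1}=0$. By the hypothesis and by Eilenberg--Zilber applied to \eqref{eq:separate}, both maps in
\[
\Ch(K/L)^{(p)}\otimes P\longrightarrow\Ch(K/L)^{(p)}\otimes\Ch(L)\longrightarrow G_p/G_{p-1}
\]
are quasi-isomorphisms. They are $P$-linear, since the shuffle map is natural and associative. By Lemma \ref{lem:killing}, $(G_p/G_{p-1})\wv$ is quasi-isomorphic to $\Ch(K/L)^{(p)}\otimes P\wv$, and so has homology only in weight $p$. By exactness and induction on $p$, the complex $G_p\wv$ has homology only in weights at most $p$.

Now fix a weight $n$. By \eqref{eq:separate} with $p=n$, the map $\Ch(K)^{(n)}\to\Ch(K/L)^{(n)}$ is onto with kernel $G_{n-1}^{(n)}$. A term of weight $n$ that involves $w$ or $v$ has a coefficient of weight less than $n$, which automatically lies in $G_{n-1}$. So in weight $n$ the map $\kappa$ is onto, with kernel $(G_{n-1}\wv)^{(n)}$. We have just seen that this complex is acyclic.
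\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take $K=\Sing\Sigma$ and $L=\Sing\partial\Sigma$, and identify $\partial\Sigma$ with $S^1$ so that its inclusion represents $\zeta$. Choose cycles in $\Ch(L)$ representing $x$ and $y$. Since $P$ is free, they define a map of dgas $P\to\Ch(L)$. It is a quasi-isomorphism by Lemma \ref{lem:circle} and \eqref{eq:singular}.

Call degree minus weight the \emph{excess}. By Theorem \ref{thm:wedges} and \eqref{eq:singular}, the homology of $\Ch(K)$ is $U$, which lies in excess $0$. Let $T\subset\Ch(K)$ be spanned by the cycles of excess $0$ and all chains of positive excess. Excess is additive, so $T$ is a sub-dga, and it contains the image of $P$. Define $T\to U$ by sending a cycle of excess $0$ to its homology class and a chain of positive excess to $0$. Then
\[
\Ch(K)\longleftarrow T\longrightarrow U
\]
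are $P$-linear quasi-isomorphisms of dgas, where $P$ acts on $U$ through $x\mapsto x(\zeta)$ and $y\mapsto y(\zeta)$. By \eqref{eq:boundary}, $U\wv=R$. Proposition \ref{prop:collapse} and Lemma \ref{lem:killing} now give quasi-isomorphisms of dgas
\begin{equation}\label{eq:zigzag}
\Ch(K/L)\xleftarrow{\ \kappa\ }\Ch(K)\wv\longleftarrow T\wv\longrightarrow R .
\end{equation}

The group $\Diff_\partial(\Sigma)$ acts on $K$ and fixes every simplex of $L$. Its action on $\Ch(K)$ therefore fixes the two chosen cycles, and it preserves $T$. Letting it fix $w$ and $v$, we get actions on all four dgas in \eqref{eq:zigzag}, and the three maps are equivariant by their definitions. By Theorem \ref{thm:wedges}, the action on $R$ is the stated one. Take homology and use \eqref{eq:singular}.
\end{proof}

\section{The representations $H^i(C_n(\Sigma_{g,1}))$}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:introsurfaces}]
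By \eqref{eq:surfaceduality} and Theorem \ref{thm:model}, we have equivariantly
\[
H^i(C_n(\Sigma))\cong H_{2n-i}(R)^{(n)} .
\]
Regrade $R$ by giving degree $2n-j$ to an element of weight $n$ and homological degree $j$. Parities are unchanged, and the generators $x_j,y_j,w,v$ acquire the degrees $1,2,0,1$ of the statement.

Finally, $R=U[w]\otimes_\Lambda\Lambda[x_1,\dots,x_{2g},v]$, with the diagonal action. The factor $U[w]$ is free over $\Lambda$ and has zero differential. So the natural equivariant map
\[
U[w]\otimes_\Lambda H\big(\Lambda[x_1,\dots,x_{2g},v],\dd\big)\longrightarrow H(R)
\]
is an isomorphism. By \eqref{eq:convention}, its source is the representation in the theorem.
\end{proof}

\begin{remark}
The isomorphism is multiplicative for the superposition product on $\bigoplus_nH^*(C_n(\Sigma))$, which Stavrou relates to scanning in \cite{StaSup}. We make no assertion about the cup product of an individual $C_n(\Sigma)$.
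\end{remark}

\subsection{The Johnson filtration}
Let $J(1)$, the Torelli group, and $J(2)$ be the kernels of the actions of $\Gamma_{g,1}$ on $\pi/[\pi,\pi]$ and $\pi/[\pi,[\pi,\pi]]$. We recover the consequence drawn in \cite{Sta}.

\begin{corollary}
The group $J(2)$ acts trivially on $H^*(C_n(\Sigma_{g,1}))$. If $g,n\ge2$, then $J(1)$ acts non-trivially on $H^2(C_n(\Sigma_{g,1}))$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:loops}, $\gamma\mapsto1+x(\gamma)+y(\gamma)$ is a homomorphism from $\pi$ to the units of $U/U^{(\ge3)}$. Commutators map into $1+U^{(2)}$, which is central, so $[\pi,[\pi,\pi]]$ is in the kernel. Hence $J(2)$ fixes all $x_i$ and $y_i$, and acts trivially on $R$.

Modulo $\omega$, this homomorphism also kills $\zeta$, so it factors through the fundamental group of the closed surface. By point-pushing \cite[Section 4.2]{FM}, some $\phi\in\Gamma_{g,1}$ acts on that group as conjugation by $\alpha_1$, and such a $\phi$ lies in $J(1)$. By \eqref{eq:words}, $\phi\cdot y_3\equiv y_3+2x_1x_3$ modulo $\omega$. As $x_1x_3$ is not a multiple of $\omega$, the class of $w^{n-2}y_3$ is not fixed.
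\end{proof}

\end{document}
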